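\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\p}{\mathfrak p}
\newcommand{\e}{\epsilon}
\newcommand{\W}{\mathfrak W}
\newcommand{\E}{\mathcal E}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hc}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Serre invariants and projective kernel fields]{On the Serre invariants of mod $\ell$ Galois representations with a given projective kernel field.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} For every prime $\ell$ and every triple $(N,k,\nu)$ we count the modular mod $\ell$ Galois representations with these Serre invariants that projectively cut out a given field of type $A_4$, $S_4$ or $A_5$. In the icosahedral case the answer involves one rational number besides local data. This number determines the sign left open by Kiming and Verrill, and we prove that the completions at the ramified primes cannot replace it. The count extends to all irreducible odd projective representations. Over a totally real field, we show that the Serre invariants are always determined by the restrictions of the projective representation at its ramified places and above $\ell$ if and only if every totally positive unit is a square.
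\end{abstract}
\maketitle

\section{Introduction.}\label{intro}
Let $\ell$ be a prime and let $\rho\colon G_\Q\to\GL_2(\overline\F_\ell)$ be an irreducible representation attached to an eigenform. The projectivisation of $\rho$ cuts out a number field $K$, and $\rho$ is called exceptional if $\Gal(K/\Q)$ is $A_4$, $S_4$ or $A_5$. Kiming and Verrill \cite[Theorem 1]{kv} described the Serre invariants $(N,k,\nu)$ of the exceptional representations belonging to a given $K$ in terms of the completions of $K$. They assume that $\ell$ is odd, that $2\le k\le\ell-1$, and that $K$ is modular. If $\ell\ne5$ has ramification index $5$ in $K$, they find the weights belonging to a given $(N,\nu)$ only up to a sign $\mu$. They point out that $\mu$ calls for global information, and propose to find it in each instance by solving an embedding problem.

The modularity assumption has since been removed by Khare--Wintenberger and Kisin \cite{kw}, \cite{kis}. The closest later work known to us concerns the smallest invariants of a lift. For projective images containing $\PSL_2(\F_q)$, Bosman \cite{bos} computed the minimal level at tamely ramified primes, and the minimal weight when $\ell$ is wildly ramified. Alberts \cite{alb} bounded the minimal level for arbitrary irreducible images.
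\smallskip

We complete the parametrization, and determine how far it can be local. Theorem \ref{t1} is an exact multiplicity formula for all $\ell$, all weights and all irreducible projective images. Theorem \ref{t2} expresses its terms through $K$ in the exceptional cases. In particular, $\mu$ is read off from the residue modulo $\ell$ of
$$
\sqrt{\disc f}\,\big/\,\big(25f(0)^2\big)
$$
for a suitable quintic $f$ defining $K$. One would like a recipe that uses only the completions of $K$ at its ramified primes. Theorem \ref{t3} shows that none exists, and that the residues of this number are exactly what is missing. Theorem \ref{t4} treats totally real base fields, where a second global obstruction appears precisely when some totally positive unit is not a square.

Theorem \ref{t1} follows the strategy of \cite{kv}, where the possibility of counting and of allowing other weights is already noted. It rests on Tate's lifting theorem \cite{ser1} and on the theory of local lifts in \cite{wei}, \cite{buh}, \cite{kim}. The main new results are Theorems \ref{t2}--\ref{t4}. Separating the two classes of $5$-cycles by a square root of the discriminant is an idea of Serre, used for Frobenius elements in \cite{buh}; we apply it to inertia groups.
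\smallskip

The results are stated in section \ref{results} and illustrated in section \ref{exam}. Section \ref{lift} contains the class field theory that we need, and sections \ref{main}--\ref{real} contain the proofs.
\medskip

\noindent{\bf Notation.} The prime $\ell$ is arbitrary and $\Omega=\overline\F_\ell$. Representations are continuous, and characters take values in $\Omega^\times$. For a finite place $v$ we write $I_v$ for the inertia group, $U_v$ for the local units, and $\rho_v$ for the restriction of $\rho$ to the decomposition group. The completion of $K$ at a prime over $p$ is $K_\p$.

By class field theory, a character of a decomposition group gives on $I_v$ a character $\phi$ of $U_v$. Over $\Q$ we normalize this by the $p$-adic cyclotomic character $I_p\to U_p$. The exponent of the conductor of $\phi$ is $c(\phi)$. Twisting by $\phi$ means twisting by any extension of $\phi$ to the decomposition group. The mod $\ell$ cyclotomic character is $\chi$, and $\psi$ is a fundamental character of level $2$.

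A {\it type} is a triple $(N,k,\nu)$ with $\ell\nmid N$, $k\ge1$, and $\nu=\prod\nu_p$ a character of $(\Z/N\Z)^\times$. The type of $\rho$ is its triple of Serre invariants \cite{ser2}, with the weight as in \cite[Definition 4.3]{edi}. Thus $\det\rho$ is $\nu_p$ on $U_p$ for $p\ne\ell$. A projective representation is {\it odd} if $\ell=2$ or if it is non-trivial on every complex conjugation.

\section{Statement of results.}\label{results}
Let $\Pi\colon G_\Q\to\PGL_2(\Omega)$ be irreducible and odd, with kernel field $K$. Let $Z$ be the centralizer of its image. It is finite, and trivial unless the image is dihedral.

For $p\ne\ell$ let $r$ be a linear lift of $\Pi_p$. If $r$ is reducible and semisimple on $I_p$, let $\alpha_p$ be the ratio of its two characters on $U_p$, in either order, and put
\begin{equation}\label{m1}
m_p(n,\nu_p)=\#\{\phi:\ \alpha_p\phi^2=\nu_p,\ \ c(\phi)+c(\alpha_p\phi)=n\}.
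\end{equation}
In all other cases section \ref{local} gives an integer $a_p$ and a character $\e_p$ of $U_p$ explicitly in terms of $K_\p/\Q_p$, and we put
\begin{equation}\label{m2}
m_p(n,\nu_p)=\#\{\phi:\ \e_p\phi^2=\nu_p,\ \ \max(a_p,2c(\phi))=n\}.
\end{equation}
Here $\phi$ runs through the characters of $U_p$, so there are at most four candidates.

Now let $r$ be a lift of $\Pi_\ell$, and write $[x;n]=\{x+i(\ell+1):0\le i<n\}$. We define a multiset $\W_\ell$ with $\ell-1$ elements.
\begin{itemize}
\item If $r$ is reducible and tame, the ratio of its characters on $I_\ell$ is $\chi^j$ with $0\le j\le\ell-2$. Put $\W_\ell=[j+1;\ell-1-j]\sqcup[\ell-j;j]$.
\item If $r$ is irreducible, this ratio is $\psi^{(\ell-1)j}$ with $1\le j\le\ell$. Put $\W_\ell=[j+1;\ell-j]\sqcup[\ell+2-j;j-1]$.
\item If $r$ is wildly ramified, it is on $I_\ell$ a twist of $\left(\begin{smallmatrix}\chi^j&*\\0&1\end{smallmatrix}\right)$ with $1\le j\le\ell-1$. Put $\W_\ell=[j+1;\ell-j]\sqcup[2\ell+1-j;j-1]$, unless $j=1$ and $K$ is tr\`es ramifi\'e at $\ell$ in the sense of \cite{ser2}. In that case put $\W_\ell=[\ell+1;\ell-1]$.
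\end{itemize}
Let $m_\ell(k)$ be the multiplicity of $k$ in $\W_\ell$.

\begin{thm}\label{t1} For every type $(N,k,\nu)$, the number of isomorphism classes of representations of this type with projectivisation equivalent to $\Pi$ is
$$
\frac{m_\ell(k)}{|Z|}\prod_{p\ne\ell}m_p(v_p(N),\nu_p).
$$
Each of them is attached to a mod $\ell$ cuspidal eigenform of level $N$, character $\nu$ and weight $k$, where for the eigenform we read $k=1$ as $\ell$, and $k=3$ as $4$ if $\ell=2$.
\end{thm}

Suppose next that only the field $K$ is given, with Galois group $G=A_4$, $S_4$ or $A_5$. If $\ell$ is odd we assume that $K$ is not real. If $\ell=2$ we assume that $G=A_5$, since the other two groups have no irreducible embedding in $\PGL_2(\Omega)$.

For $G=A_5$ and $\ell\ne5$, let $\Sigma$ consist of the primes $p\ne\ell$ with $K_\p/\Q_p$ ramified and cyclic of degree $5$, together with $\ell$ if its ramification index is $5$. Choose a monic quintic $f\in\Q[x]$ with splitting field $K$ which is Eisenstein at every $p\in\Sigma$. It exists by approximation in a quintic subfield. With either choice of square root, put
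$$
s=s_K=\frac{\sqrt{\disc f}}{25f(0)^2}\in\Q .
$$
For a root of unity $z$ of order $5$ put $\gamma(z)=1+2(z+z^{-1})$. Then $\gamma(z)^2=5$ and $\gamma(z^2)=-\gamma(z)$.

\begin{thm}\label{t2} The number of representations of type $(N,k,\nu)$ that cut out $K$ projectively is the sum of the numbers $m_\ell(k)\prod_{p\ne\ell}m_p(v_p(N),\nu_p)$ for the following one or two representations $\Pi$.
\smallskip

(a) If $G\ne A_5$ or $\ell=5$, there is one $\Pi$, and its local factors depend only on the extensions $K_\p/\Q_p$. The character $\alpha_p$, and in the tame cases $\chi^j$ or $\psi^{(\ell-1)j}$, may be taken to be any faithful character of the inertia group of $K_\p/\Q_p$.
\smallskip

(b) If $G=A_5$ and $\ell\ne5$, there are two, and outside $\Sigma$ their local factors are as in (a). We have $s^2\equiv5\pmod p$ for $p\in\Sigma\setminus\{5\}$, and $s\equiv\pm2\pmod5$ if $5\in\Sigma$. The two representations can be labelled $\Pi_\xi=\Pi_{\xi^{-1}}$, with $\xi\in\Omega^\times$ of order $5$, so that for $\Pi_\xi$ the following hold.
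\begin{enumerate}
\item[(i)] If $p\in\Sigma\setminus\{5,\ell\}$, then $\alpha_p(x)=\xi^{\pm1}$ whenever $z=x^{(p-1)/5}$ has order $5$ in $\F_p^\times$ and $\gamma(z)\equiv s\pmod p$.
\item[(ii)] If $5\in\Sigma$, then $\alpha_5(6)=\xi^{\pm1}$ if $s\equiv2$, and $\alpha_5(6)=\xi^{\pm2}$ if $s\equiv-2\pmod5$.
\item[(iii)] If $\ell\in\Sigma$, let $j_0$ be whichever of $(\ell\pm1)/5$ is an integer, and put $\mu=s/\gamma(\xi)\in\{\pm1\}\subset\Omega$. Then one can take $j=j_0$ if $\mu=1$, and $j=2j_0$ if $\mu=-1$.
\end{enumerate}
\end{thm}

The $\mu$ in (iii) is the sign of \cite[Theorem 1(b)]{kv}. Parts (i) and (ii) resolve a corresponding ambiguity in the character.

Call two Galois number fields {\it locally alike} if they are ramified at the same primes and have isomorphic completions at each of them.

\begin{thm}\label{t3} Let $\ell\ne5$.

(a) Two locally alike non-real $A_5$-fields $K,K'$ give the same set of types if and only if $s_K\equiv\pm s_{K'}$ modulo $\prod_{p\in\Sigma}p$.

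(b) Let $P$ be a finite set of primes $\equiv1\pmod5$, to which we may add $\ell$ if $\ell\equiv-1\pmod5$. For any signs $(\mu_p)_{p\in P}$ there are infinitely many locally alike pairs of non-real $A_5$-fields $K,K'$ with $P\subset\Sigma$ and, for suitable square roots, $s_{K'}\equiv\mu_ps_K\pmod p$ for all $p\in P$.

In particular, for every $\ell\ne5$ there are locally alike fields with different sets of types.
\end{thm}

Finally let $F$ be totally real, with unit group $\E$ and totally positive units $\E^+$. Let $h$ be the prime-to-$\ell$ part of its class number. A type over $F$ is a triple $(\mathfrak n,\sigma,\nu)$. Here $\mathfrak n$ is an ideal prime to $\ell$, $\nu=\prod\nu_v$ is a character of $(\mathcal O_F/\mathfrak n)^\times$, and $\sigma=(\sigma_v)_{v\mid\ell}$ is a family of Serre weights. We say that $\rho$ has this type if its prime-to-$\ell$ conductor is $\mathfrak n$, its determinant is $\nu_v$ on $U_v$ for $v\nmid\ell$, and $\sigma_v$ lies in the set $W^{\rm cris}(\rho_v)$ of \cite{gls} for $v\mid\ell$. The last condition is insensitive to unramified twists. It prescribes $\det\rho$ on $U_v$, and we denote this character by $\nu_v$ as well.

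Given an irreducible odd $\Pi\colon G_F\to\PGL_2(\Omega)$ and a type, let $m_v$ be the number of characters $\phi$ of $U_v$ such that the twist by $\phi$ of a fixed lift of $\Pi_v$ satisfies the conditions at $v$. This number depends only on $\Pi_v$ and the type.

\begin{thm}\label{t4} (a) Suppose that $\ell=2$, or that every $u\in\E^+\setminus\E^2$ is a non-square at some place $v\nmid2\ell$ where $\Pi_v$ is irreducible. Then the number of isomorphism classes of representations of type $(\mathfrak n,\sigma,\nu)$ with projectivisation equivalent to $\Pi$ is $h|Z|^{-1}\prod_vm_v$ if
\begin{equation}\label{unit}
\prod_{v\nmid\infty}\nu_v(u)=N_{F/\Q}(u)\quad\mbox{for all }u\in\E,
\end{equation}
and is $0$ otherwise.

(b) Suppose that $\E^+\ne\E^2$. For infinitely many $\ell$ there are two odd representations $G_F\to\PGL_2(\Omega)$ with image $A_4$, ramified at the same places and equivalent at these places and at all $v\mid\ell$, whose lifts have different sets of types.

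Thus the restrictions of $\Pi$ at its ramified places and above $\ell$ determine the set of types, for all $\ell$ and $\Pi$, if and only if $\E^+=\E^2$.
\end{thm}

\section{Examples.}\label{exam}
\subsection{} The splitting field of $x^4-x^3-7x^2+11x+3$ is a non-real $S_4$-field ramified only at $59$, where it is dihedral of order $8$ \cite[\S3.1.1]{kv}. For $\ell=59$ we have $j=15$. So exactly $58$ representations of level $1$ cut it out. Their weights are $16+60i$ for $0\le i<44$ and $46+60i$ for $0\le i<14$.

\subsection{} Let $K$ be the splitting field of $f=x^5+319x+1276/5$. This is the case $t=18$ of the family in section \ref{alike}, so $K$ is a non-real $A_5$-field. The polynomial is Eisenstein at $11$ and $29$. By Lemma \ref{sign} below it computes $s$ modulo these two primes, and it gives $s\equiv18$.

Take $\ell=29$, so that $j_0=6$. Modulo $11$ we have $\gamma(3^2)\equiv18$, hence $\alpha_{11}(3)=\xi^{\pm1}$. Moreover $\mu=1$ exactly when $\xi+\xi^{-1}=-6$. For a representation that cuts out $K$ with $11\,\|\,N$ and $k\le30$, the possibilities are therefore
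$$
\begin{array}{lll}
\nu_{11}(3)+\nu_{11}(3)^{-1}=-6&\mbox{and}&k\in\{7,25\},\\
\nu_{11}(3)+\nu_{11}(3)^{-1}=5&\mbox{and}&k\in\{13,19\},
\end{array}
$$
and all of them occur.

\section{Lifting projective mod $\ell$ representations.}\label{lift}
Let $F$ be totally real, possibly $\Q$, and let $h^+$ be the prime-to-$\ell$ part of its narrow class number.

\begin{lem}\label{cft} Let $\phi_v$ be characters of the groups $U_v$, almost all trivial. They come from a character of $G_F$ if and only if $\prod_v\phi_v$ is trivial on $\E^+$. In that case they come from exactly $h^+$ characters.
\end{lem}
\begin{proof} The reciprocity map $\prod_vU_v\to G_F^{\rm ab}$ has as kernel the closure of $\E^+$, and as cokernel the narrow class group. Now use that $\Omega^\times\cong\bigoplus_{p\ne\ell}\Q_p/\Z_p$ is divisible.
\end{proof}

By Tate's theorem \cite[\S6]{ser1} we have $\Hc^2(G_F,\Q_p/\Z_p)=0$ for all $p$, and hence $\Hc^2(G_F,\Omega^\times)=0$. So $\Pi$ has a lift $\rho_0$, and the lifts are the $\rho_0\otimes\phi$, with $\phi$ a uniquely determined character. Two lifts are isomorphic exactly when they are conjugate under $Z$, and $Z$ acts freely on the lifts by Schur's lemma.

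Fix a type. Let $X_v$ be the set of characters $\phi_v$ of $U_v$ for which $(\rho_0)_v\otimes\phi_v$ satisfies the conditions that the type imposes at $v$. It is finite, and equals $\{1\}$ for almost all $v$. By Lemma \ref{cft}, the number of isomorphism classes of lifts of the given type is
\begin{equation}\label{count}
\frac{h^+}{|Z|}\cdot\#\Big\{(\phi_v)\in\prod_vX_v:\ \prod_v\phi_v=1\mbox{ on }\E^+\Big\}.
\end{equation}

\section{Proof of Theorem \ref{t1}.}\label{main}
For $F=\Q$ the number (\ref{count}) is $|Z|^{-1}\prod_p|X_p|$. We must show that $|X_p|=m_p$ for every $p$.

\subsection{Local lifts: Conductors and determinants.}\label{local}
Let $p\ne\ell$, and let $r$ be a lift of $\Pi_p$.

\subsubsection{Reducible cases.} If $r$ is reducible and semisimple on $I_p$, its twists restrict to $\alpha_p\phi\oplus\phi$ on $I_p$. This gives (\ref{m1}).

Suppose that $r$ is reducible but not semisimple on $I_p$. The group $r(I_p)$ has a normal subgroup of order prime to $\ell$ and of $\ell$-power index. If the two diagonal characters differed on $I_p$, they would differ on this subgroup, and its eigenlines would split $r|_{I_p}$. So on $I_p$ the twists of $r$ are the products of a character $\phi$ with a fixed non-trivial tame unipotent representation. The conductor exponent is $1$ if $\phi=1$, and $2c(\phi)$ otherwise. This gives (\ref{m2}) with
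$$
a_p=1,\qquad\e_p=1.
$$

\subsubsection{Irreducible cases.} If $r$ is irreducible, each ramification group in the upper numbering fixes either every vector or only $0$. Hence the conductor exponent is $2+2t(r)$, where $t(r)\ge0$ is the last upper break of $r$. Call $r$ minimal if no twist has a smaller conductor. If $c(\phi)-1>t(r)$, then $t(r\otimes\phi)=c(\phi)-1$. Otherwise $t(r\otimes\phi)\le t(r)$, with equality if $r$ is minimal. So (\ref{m2}) holds as soon as $a_p$ and $\e_p$ are the conductor exponent and the determinant on $U_p$ of some minimal lift.

The image of $\Pi_p$ is solvable. By Dickson's classification \cite{dic} it is dihedral, $A_4$ or $S_4$, and the last two groups occur only for $p=2$. In the dihedral case choose $M=\Q_p(\sqrt d)\subset K_\p$ quadratic with $K_\p/M$ cyclic, taking $M$ unramified if possible. Let $\delta$ be the exponent of the discriminant of $M$, and $b$ that of the conductor of $K_\p/M$. Define $w\in\Omega$ by
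$$
w=(-1,d)_p\ \mbox{ if $\sqrt d$ is a norm from $K_\p$ to $M$},\qquad w=-(-1,d)_p\ \mbox{ otherwise.}
$$
By \cite{wei}, $\Q_2$ has one $A_4$-extension $M_1$ and three $S_4$-extensions $M_2,M_3,M_4$. The latter are the Galois closures of $\Q_2(\pi,\sqrt x)$, where $\pi^3=2$ and $x$ is respectively $3(1+\pi)(1+\pi^2)$, $3(1+\pi)$, $1+\pi^2$.

\begin{prop}\label{p1} In each of the following cases, $a_p$ and any $\e_p$ as described are the conductor exponent and the determinant on $U_p$ of a minimal lift.
\begin{enumerate}
\item[(i)] If $p$ is odd, then $a_p=2+2t$, where $t$ is the last upper break of $K_\p/\Q_p$. The character $\e_p$ satisfies $c(\e_p)\le1$ and $\e_p(-1)=w$.
\item[(ii)] If $p=2$ and the image is dihedral, then $a_2=2b$, $b+3$, $b+5$ according as $\delta=0,2,3$. The character $\e_2$ satisfies $\e_2(-1)=w$ and
$$
c(\e_2)\ \left\{\begin{array}{ll}=b&\mbox{if }\delta=0,\ b\ge3,\\=b/2+1&\mbox{if }\delta=2,\ b\ge4,\\=3&\mbox{if }\delta=3,\ b=2,\\\le2&\mbox{otherwise.}\end{array}\right.
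$$
\item[(iii)] If $K_\p=M_1,M_2,M_3,M_4$, then $c(\e_2)\le2$, and $(a_2,\e_2(-1))$ is respectively $(5,-1)$, $(7,-1)$, $(7,1)$, $(3,1)$.
\end{enumerate}
\end{prop}

For complex representations these questions were settled in \cite{kim}. We quote that paper for (iii), and prove (i) and (ii) directly in the form needed here.

\begin{proof} In the dihedral case $r=\Ind\beta$ for a character $\beta$ of $M^\times$, and $\theta(x)=\beta(x/\bar x)$ cuts out $K_\p/M$. The determinant is $\eta\cdot\beta|_{\Q_p^\times}$, where $\eta$ is the quadratic character of $M$. Since $\beta(-1)=\theta(\sqrt d)$, every lift has $\det r(-1)=w$.
\smallskip

(i) Squaring is bijective on $1+p\Z_p$, so after a twist $\det r$ is tame. A scalar in the image of wild inertia then has square $1$ and $p$-power order, hence is trivial. Thus $t(r)=t$, which is clearly minimal. Tame twists preserve minimality, and they multiply the determinant by an arbitrary even tame character.
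\smallskip

(ii) Twisting replaces $\beta$ by an arbitrary character with the same restriction to the norm one group $M^1=\{x/\bar x\}$. So the least possible $c(\beta)$ is the least $i$ such that $\beta$ is trivial on $M^1\cap U_M^i$. Take such a $\beta$. The conductor exponent of $r$ is $2c(\beta)$ if $\delta=0$, and $\delta+c(\beta)$ otherwise.

Let $\delta=0$. Then $x\mapsto x/\bar x$ maps $U_M^i$ onto $M^1\cap U_M^i$, so $c(\beta)=b$ and $c(\det r)\le b$. For $b\ge2$ the groups $M^1\cap U_M^{b-1}$ and $1+2^{b-1}\Z_2$ have the same image $\F_2$ in $U_M^{b-1}/U_M^b\cong\F_4$. Therefore $c(\det r)=b$ in that case.

Let $\delta>0$. If $\theta$ were unramified, it would equal its conjugate $\theta^{-1}$. Then $K_\p$ would be biquadratic with an unramified quadratic subfield, contrary to the choice of $M$. So $\theta$ is ramified. Call $v_M(x-1)$ the level of a unit $x$. Up to a factor in $\Q_2^\times$, every $x\in M\setminus\Q_2$ is a uniformizer or a unit of odd level $i$. Then $x/\bar x$ has level $\delta-1$ or $i+\delta-1$ respectively. Now $\theta$ is trivial on $\Q_2^\times$, which contains units of every positive even level. So $b$ is even, and $b-1$ is the largest odd level at which $\theta$ is non-trivial. It follows that $c(\beta)=b+\delta-1$, which gives $a_2$. Consequently $c(\beta|_{U_2})\le b/2+1$. For $\delta=2$ equality holds, because $1+2^{b/2}$ generates $U_M^b/U_M^{b+1}$. Finally $c(\eta)=\delta$.

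Put $n=\lfloor a_2/2\rfloor$. We have found that $c(\det r)=n\ge3$ in the first three lines of the display. In the remaining cases either $c(\det r)\le2$, or $n\ge3$ and $c(\det r)<n$. For $n\ge3$, the twists with $c(\phi)\le n$ preserve minimality and multiply $\det r$ by an arbitrary even character modulo $2^{n-1}$. Two characters of $U_2$ of conductor $2^n$ and the same parity differ by such a character. This proves (ii).
\smallskip

(iii) For complex lifts this is \cite[Theorem 2]{kim}, as tabulated in \cite[\S5.1.3]{kv}. Here $\ell$ is odd and $\Pi_2$ is the reduction of the complex projective representation with kernel field $M_i$. Every lift of $\Pi_2$ is therefore the reduction of a complex lift. Wild inertia acts irreducibly through a $2$-group, so reduction preserves conductors.
\end{proof}

\subsection{Local lifts: The weight.}\label{weight}
We recall \cite[Definition 4.3]{edi}. The weight of $r$ is $1+\ell a+b$, where $r|_{I_\ell}$ is one of the following:
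\begin{itemize}
\item $\chi^a\oplus\chi^b$ with $0\le a\le b\le\ell-2$;
\item $\psi^{a+\ell b}\oplus\psi^{b+\ell a}$ with $0\le a<b\le\ell-1$;
\item wildly ramified of the form $\left(\begin{smallmatrix}\chi^y&*\\0&\chi^x\end{smallmatrix}\right)$ with $0\le x\le\ell-2$ and $1\le y\le\ell-1$, in which case $a=\min(x,y)$ and $b=\max(x,y)$.
\end{itemize}
In the tr\`es ramifi\'e case one adds $\ell-1$. Note that $1+\ell a+b=1+(b-a)+a(\ell+1)$.

On $I_\ell$, the lifts of $\Pi_\ell$ are the twists by $\chi^i$, $0\le i\le\ell-2$, of
$$
\chi^j\oplus1,\qquad\psi^j\oplus\psi^{\ell j},\qquad\left(\begin{smallmatrix}\chi^j&*\\0&1\end{smallmatrix}\right)
$$
respectively. As long as $i+j$ lies in the range allowed for $b$, we have $(a,b)=(i,i+j)$. This gives the first progression in $\W_\ell$. For the remaining $i$ we have $(a,b)=(i+j-\ell+1,i)$ in the first and third cases, and $(a,b)=(i+j-\ell,i+1)$ in the second. This gives the second progression; in the third case $a$ starts at $1$ rather than at $0$. In the tr\`es ramifi\'e case $[2;\ell-1]$ is shifted to $[\ell+1;\ell-1]$. Hence $|X_\ell|=m_\ell(k)$.

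\subsection{End of proof.} This proves the formula. All lifts of $\Pi$ are odd and irreducible. By \cite{kw} and \cite{kis}, each of them arises from an eigenform with the level, character and weight prescribed in \cite{ser2}. That weight differs from $k$ only as stated in the theorem. \qed

\section{Proof of Theorem \ref{t2}.}\label{icos}
\subsection{Dependence on the embedding.} The subgroups of $\PGL_2(\Omega)$ isomorphic to $G$ are irreducible and conjugate to each other \cite{dic}, and $Z=1$. All automorphisms of $A_4$ and $S_4$ are induced by $S_4$. For $\ell=5$ all automorphisms of $A_5$ are induced by $\PGL_2(\F_5)$. In these cases there is one $\Pi$.

If $G=A_5$ and $\ell\ne5$, an outer automorphism exchanges the classes of $g$ and $g^2$ for a $5$-cycle $g$. So there are two representations $\Pi$, distinguished by the ratio of the eigenvalues of $\Pi(g)$ up to inversion.

The case distinctions in section \ref{results} depend only on $K_\p/\Q_p$. Indeed, $\Pi_p$ is reducible exactly when its image has a normal Sylow $\ell$-subgroup with cyclic quotient. Its lifts are then semisimple on $I_p$ exactly when the ramification index is prime to $\ell$. The data $a_p,\e_p$ were defined in terms of $K_\p/\Q_p$. In the wild case at $\ell$, the character $\chi^j$ gives the action of inertia on wild inertia by conjugation, so it is determined too.

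The only remaining datum is a faithful character, up to inversion, of a cyclic inertia group of order prime to $\ell$. It is unique if the order is at most $4$, and the order is $5$ only in case (b) at the primes of $\Sigma$. This proves (a), and (b) outside $\Sigma$.

\subsection{The class of an inertia element.} Let $f$ be a monic quintic defining the $A_5$-field $K$, with a root $\varpi$. For a $5$-cycle $g\in G$ put
$$
s(g)=-\frac1{25f(0)^2}\prod_{0\le i<i'\le4}(g^{i'}\varpi-g^i\varpi).
$$
The product is a square root of $\disc f$, hence rational. It is unchanged by even permutations of the roots. So $s(g)$ is independent of $\varpi$ and depends only on the class of $g$. Multiplication by $2$ is an odd permutation of $\Z/5\Z$, so $s(g^2)=-s(g)$.

\begin{lem}\label{sign} Suppose that $p$ has ramification index $5$ in $K$, that $f$ is Eisenstein at $p$, and that $g\in I_p$ acts non-trivially on $K$.

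(i) If $p\ne5$, then $s(g)\equiv\gamma(\tau(g))\pmod\p$, where $\tau(g)=g\varpi/\varpi\bmod\p$ is the tame character of order $5$.

(ii) If $p=5$, $K_\p/\Q_5$ is cyclic, and $g$ maps to $6\in U_5$, then $s(g)\equiv2\pmod5$.

In both cases the residue of $s(g)$ is independent of $f$.
\end{lem}
\begin{proof} Write $x\approx y$ if $x/y$ is a principal unit. The root $\varpi$ is a uniformizer of $K_\p$, and $\varpi^5\approx-f(0)$.

(i) For a primitive fifth root of unity $z$ we have
$$
\prod_{0\le i<i'\le4}(z^{i'}-z^i)=-25\gamma(z).
$$
It suffices to check this for $z=\exp(2\pi\sqrt{-1}/5)$, where $\gamma(z)=\sqrt5$. The left side has absolute value $5^{5/2}$. Its factors have arguments $\pi/2+\pi(i+i')/5$, which add up to $13\pi$, so it is negative.

Now $g^i\varpi/\varpi$ reduces to $\tau(g)^i$, and $\varpi^{10}\approx f(0)^2$. This gives (i).

(ii) The group $U_5$ has only one quotient of order $5$. So $L=K_\p\Q_5^{\rm ur}$ is the quintic subextension of $\Q_5^{\rm ur}(\zeta)/\Q_5^{\rm ur}$, where $\zeta$ has order $25$. Put $\varpi_0=\prod_a(1-\zeta^a)$, with $a$ running through the fourth roots of unity in $\Z_5$. This is a uniformizer of $L$ of norm $5$, so $\varpi_0^5\approx5$. Also $\varpi_0\approx-(1-\zeta)^4$. For each $a$,
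$$
\frac{g(1-\zeta^a)}{1-\zeta^a}-1=\frac{\zeta^a(1-\zeta^{5a})}{1-\zeta^a}\approx(1-\zeta)^4 .
$$
Multiplying the four quotients, we get $g\varpi_0/\varpi_0-1\approx4(1-\zeta)^4\approx\varpi_0$.

Write $\varpi=u\varpi_0$. Then $gu\equiv u\pmod{\varpi_0^2}$, and hence $g^i\varpi\equiv\varpi+iu\varpi_0^2\pmod{\varpi_0^3}$. Since $\prod_{i<i'}(i'-i)=288$, we obtain
$$
s(g)\approx-\frac{288\,u^{10}\varpi_0^{20}}{25\,u^{10}\varpi_0^{10}}\approx-288\approx2.\qedhere
$$
\end{proof}

\subsection{End of proof.} The lemma gives the congruences for $s$. Let $C$ be the class of $5$-cycles with $s(g)=s$. Let $\Pi_\xi$ be the representation in which the elements of $C$ have eigenvalue ratio $\xi^{\pm1}$. For $p\in\Sigma\setminus\{5\}$, a generator $g$ of inertia lies in $C$ exactly when $\gamma(\tau(g))\equiv s$.

If moreover $p\ne\ell$, then $p\equiv1\pmod5$, and $\tau(g)=x^{(p-1)/5}$ when $g$ maps to $x\in U_p$. This proves (i). Part (ii) follows in the same way from Lemma \ref{sign}(ii).

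Let $\ell\in\Sigma$. Either $\ell\equiv1\pmod5$, the decomposition group is cyclic, and $\tau=\chi^{j_0}$; or $\ell\equiv-1\pmod5$, it is dihedral, and $\tau=\psi^{(\ell-1)j_0}$. The ratio of the two characters on $I_\ell$ is $\tau^{\pm1}$ or $\tau^{\pm2}$. Evaluating at an element of $C$ shows that the first alternative holds exactly when $\gamma(\xi)=s$. This proves (iii). \qed

\section{Proof of Theorem \ref{t3}.}\label{alike}
\subsection{Comparison of types.} If $s_K\equiv\pm s_{K'}$, we may assume that the sign is $+$ by changing a square root. Then all local factors agree by Theorem \ref{t2}.

Otherwise there are $p,q\in\Sigma$ with $s_K\equiv s_{K'}\pmod p$ and $s_K\equiv-s_{K'}\pmod q$. Take a lift of $\Pi_\xi$ with minimal level and weight. For $p'\in\Sigma\setminus\{\ell\}$ its conductor exponent is $c(\alpha_{p'})$, which is $1$, or $2$ if $p'=5$. With this exponent, (\ref{m1}) forces $\phi\in\{1,\alpha_{p'}^{-1}\}$, and hence $\nu_{p'}=\alpha_{p'}^{\pm1}$. If $\ell\in\Sigma$, the elements $\le\ell+1$ of $\W_\ell$ are $1+j_0,1+4j_0$ when $\mu=1$, and $1+2j_0,1+3j_0$ when $\mu=-1$.

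So if the type of our lift also occurs for the representation $\Pi'_{\xi'}$ belonging to $K'$, the data in Theorem \ref{t2}(b) agree at every prime of $\Sigma$. At $p$ this says $\xi'=\xi^{\pm1}$, and at $q$ it says $\xi'=\xi^{\pm2}$. This contradiction proves (a).

\subsection{A family of trinomials.} For $t\in\Q^\times$ consider the classical trinomial
$$
f_t=x^5+Ax+\tfrac45A,\qquad A=t^2-5.
$$
Its discriminant is $256A^4t^2$. So its Galois group lies in $A_5$, and
$$
\sqrt{\disc f_t}\,\big/\,\big(25f_t(0)^2\big)=\pm t .
$$
It has at most three real roots. If $v_3(t)>0$, then $f_t\equiv(x+1)^2(x^3+x^2+2)\pmod3$ with an irreducible cubic factor. If in addition $f_t$ is Eisenstein at some prime, its group has order divisible by $15$, and so is $A_5$.

\begin{lem}\label{tri} Let $q$ be a prime and $L$ the splitting field of $f_t$ over $\Q_q$.

(i) If $q\nmid10$ and $v_q(A)=0$, then $L$ is unramified.

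(ii) If $q\nmid10$ and $v_q(A)>0$, then $L$ is the splitting field of $x^5+\frac45A$.

(iii) If $v_q(10^4A)<0$, then $L$ is the splitting field of $x^4+A$.
\end{lem}
\begin{proof} (i) If $v_q(t)=0$, the discriminant is a unit. Otherwise $f_t\equiv x^5-5x-4$, which has the double root $-1$ and three simple roots. Inertia then fixes three roots and lies in $A_5$, so it is trivial.

For the other parts, note that a power series in $z+z^2\Z_q[[z]]$ is injective and Galois equivariant on the open unit disc of $\overline\Q_q$.

(ii) All roots lie in the disc and satisfy $x^5=-\frac45A(1+\frac54x)$. The series $x(1+\frac54x)^{-1/5}$ maps them bijectively to the roots of $x^5+\frac45A$.

(iii) With $x=1/(10z)$ the equation becomes $z^4(1+8z)=-(10^4A)^{-1}$. Exactly four roots $z$ lie in the disc, so the fifth lies in $\Q_q$. The series $z(1+8z)^{1/4}$ has integer coefficients. It maps the four roots bijectively to the fourth roots of $-(10^4A)^{-1}$.
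\end{proof}

\subsection{End of proof.} The fields in (ii) and (iii) do not change when $A$ is multiplied by a twentieth power. Accordingly we put $W=10^{10}$ and $D=5(W^2-1)$, and consider the conic
$$
t'^2-5=W^2(t^2-5).
$$
It is parametrized by $y=t'+Wt\ne0$, with
$$
t=\frac{y+D/y}{2W},\qquad t'=\frac{y-D/y}2 .
$$
We may assume that $P$ is not empty. For $p\in P$ choose $t_p\in\Z_p$ with $v_p(t_p^2-5)=1$. By Hensel's lemma there is a point $(t_p,t_p')$ on the conic with $t_p'\equiv\mu_pt_p\pmod p$. By weak approximation choose $y\in\Q^\times$ such that:
\begin{itemize}
\item $(t,t')\equiv(t_p,t'_p)\pmod{p^2}$ for each $p\in P$;
\item $v_3(y)=1$, so that $v_3(t),v_3(t')>0$, because $9\mid D$;
\item $y$ is so close to $0$ in $\Q_2$ and $\Q_5$ that Lemma \ref{tri}(iii) applies there to both $t$ and $t'$.
\end{itemize}
Let $K,K'$ be the splitting fields of $f_t,f_{t'}$. Both polynomials are Eisenstein at the primes of $P$. So $K$ and $K'$ are non-real $A_5$-fields with $P\subset\Sigma$. By Lemma \ref{sign} we may take $s_K\equiv t$ and $s_{K'}\equiv t'$ modulo these primes.

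At $q\nmid10$ the numbers $t^2-5$ and $t'^2-5$ have the same valuation. Lemma \ref{tri} therefore shows that at every prime the two fields are either both unramified or have the same completion. So they are locally alike. Enlarging $P$ gives infinitely many pairs, which proves (b). For the last assertion of the theorem, take two primes in $P$ with opposite signs. \qed

\section{Proof of Theorem \ref{t4}.}\label{real}
\subsection{The product formula.} As $\Pi$ is odd, the determinant of any lift takes the value $-1$ at every complex conjugation. By reciprocity its restrictions to the groups $U_v$ satisfy (\ref{unit}). So this condition is necessary; assume that it holds.

For $(\phi_v)\in\prod X_v$ we have $\phi_v^2\det\rho_0=\nu_v$ on $U_v$. Hence $\prod\phi_v$ has trivial square on $\E$. If $\ell=2$, it is trivial and $h^+=h$, so (\ref{count}) gives the result. If $\ell$ is odd, then $h^+=h\,[\E^+:\E^2]$. By orthogonality of characters, (\ref{count}) equals
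\begin{equation}\label{general}
\frac h{|Z|}\sum_{u\in\E^+/\E^2}\ \sum_{(\phi_v)\in\prod X_v}\ \prod_v\phi_v(u),
\end{equation}
where each product is read as an integer $\pm1$. The term $u=1$ contributes $h|Z|^{-1}\prod m_v$.

For $u\ne1$ take $v$ as in the hypothesis. The quadratic character of $U_v$ is tame and $\Pi_v$ is irreducible. So twisting by this character preserves both conductor and determinant, and multiplication by it permutes $X_v$. It takes the value $-1$ at $u$, so the inner sum vanishes. This proves (a).

\subsection{Two approximation lemmas.} For (b) fix $u\in\E^+\setminus\E^2$. Call a finite place $v$ {\it good} if $u$ is a square in $F_v$, and {\it bad} otherwise. The first lemma is a standard consequence of Poitou--Tate duality. The second is a variant of a theorem of Chevalley \cite{che}.

\begin{lem}\label{pt} Let $L/F$ be a finite Galois extension, $M$ a finite $\F_2[\Gal(L/F)]$-module, and $M^*=\Hom(M,\F_2)$. Let $S$ be a finite set of places containing those over $2\infty$ and those ramified in $L$. Suppose that $(m_v)\in\bigoplus_{v\in S}\Hc^1(F_v,M)$ is orthogonal to $\Hc^1(L/F,M^*)$ under the sum of the local pairings. Then $(m_v)$ comes from a class in $\Hc^1(F,M)$ which, outside $S$, ramifies only at places that split completely in $L$.
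\end{lem}
\begin{proof} Let $G_S$ be the Galois group of the maximal extension of $F$ unramified outside $S$. The group $\Hc^1(G_S,M^*)$ is finite. A class in it that does not come from $L/F$ restricts to a non-zero homomorphism on $G_L$. By Chebotarev's theorem it is non-zero at some place outside $S$ that splits completely in $L$. Let $T$ contain one such place for each such class. Then every class in $\Hc^1(G_{S\cup T},M^*)$ that vanishes at $T$ comes from $L/F$.

By Poitou--Tate duality \cite[(8.6.10)]{nsw}, the localizations of $\Hc^1(G_{S\cup T},M)$ and $\Hc^1(G_{S\cup T},M^*)$ at $S\cup T$ are exact annihilators of each other. So the image of $\Hc^1(G_{S\cup T},M)$ at $S$ is the annihilator of the dual classes that vanish at $T$. It therefore contains $(m_v)$.
\end{proof}

\begin{lem}\label{chev} Any family of characters of $U_v$ at the bad places, almost all trivial, comes from a character of $G_F$.
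\end{lem}
\begin{proof} By Lemma \ref{cft} it suffices to write an arbitrary character $\kappa$ of $\E^+$, say of order $n$, as a product of characters of $U_v$ at finitely many good places.

Suppose that $x\in\E^+$ is a $4n$-th power at every good place. By Chebotarev's theorem, $x=y^{4n}$ with $y$ in the CM field $F(\sqrt u,\zeta_{4n})$, which is abelian over $F$. The unit $y\bar y$ is the only totally positive $4n$-th root of $x^2$ in that field, so it lies in $F$. Hence $x=(y\bar y)^{2n}$ and $\kappa(x)=1$.

As $\E^+/(\E^+)^{4n}$ is finite, there is a finite set $T$ of good places such that $\kappa$ is trivial on the kernel of $\E^+\to\prod_{v\in T}U_v/U_v^{4n}$. Now extend $\kappa$ to this product.
\end{proof}

\subsection{A group with two representations.} Let $\ell$ be any of the infinitely many primes that split completely in $F(\sqrt u,\zeta_3)$. Embed the binary tetrahedral group $Q_8\rtimes\F_4^\times$ in $\SL_2(\Omega)$, and put $H=\Omega^\times Q_8$. Identify $H/\Omega^\times$ with $\F_4$, by a map $g\mapsto[g]$, in such a way that conjugation $g\mapsto{}^cg$ by $c\in\F_4^\times$ induces multiplication by $c$. With $\Tr$ the trace from $\F_4$ to $\F_2$, we have
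\begin{equation}\label{comm}
gg'=(-1)^{\Tr([g][g']^2)}g'g\qquad(g,g'\in H).
\end{equation}
The set $\widetilde\Gamma=H\times H\times\F_4\times\F_4^\times$ is a group under
$$
(g_1,g_2,b,c)(g_1',g_2',b',c')=\big(g_1\,{}^cg_1',\ g_2\,{}^cg_2',\ b+b'+[g_1](c[g_2'])^2,\ cc'\big);
$$
associativity follows from $c^3=1$. By (\ref{comm}), for each $\lambda\in\F_4^\times$ the map
$$
R_\lambda(g_1,g_2,b,c)=(-1)^{\Tr(\lambda^2b)}\;{}^\lambda g_2\;g_1\,c
$$
is a homomorphism $\widetilde\Gamma\to\GL_2(\Omega)$. Its determinant does not depend on $\lambda$. We use $\lambda=1$ and $\lambda=\omega$, a generator of $\F_4^\times$.

Let $\Gamma$ be the quotient of $\widetilde\Gamma$ by the central subgroup $\Omega^\times\times\Omega^\times$, with coordinates $(x,y,b,c)=([g_1],[g_2],b,c)$. Then $\Gamma=M\rtimes B$, where
$$
M=\{x=0,\ c=1\}\cong\F_4^2,\qquad B=\{y=b=0\}\cong A_4 .
$$
The element $(x,c)\in B$ acts on $M$ by $(y,b)\mapsto(cy,\,b+x(cy)^2)$. In particular $(M^*)^B=0$.

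\subsection{The two projective representations.} Let $c\colon G_F\to\F_4^\times$ be the restriction of a cubic Dirichlet character of conductor $\ell$. It cuts out a cubic extension $F_c/F$. Apply Lemma \ref{pt} to the module $\F_4$ with action $c$, with $L=F_c(\sqrt u)$ and $S$ the set of places over $2\ell\infty$. The orthogonality condition is empty, since a central element of order $3$ in $\Gal(L/F)$ acts without fixed vectors. Prescribe non-zero classes at the infinite places, and zero at the other places of $S$.

We obtain a homomorphism $r_1\colon G_F\to B$ that lifts $c$ and is non-trivial on every complex conjugation. It is therefore surjective. Let $K_1$ be its kernel field. Every finite place ramified in $K_1$ divides $\ell$ or splits in $F(\sqrt u)$, and so is good.

As $A_4$ has no quotient of order $2$, we have $\Gal(K_1(\sqrt u)/F)=B\times\Z/2\Z$. Choose a bad place $\mathfrak q\nmid2\ell$ that splits completely in $K_1$. Since $(M^*)^B=0$, inflation and restriction give
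$$
\Hc^1(K_1(\sqrt u)/F,M^*)=\Hc^1(K_1/F,M^*),
$$
and these classes vanish at $\mathfrak q$.

Now apply Lemma \ref{pt} to $M$, with $L=K_1(\sqrt u)$. From here on $S$ consists of $\mathfrak q$, the places over $2\ell\infty$, and the places ramified in $K_1$. At $\mathfrak q$ prescribe a ramified homomorphism of order $2$ with non-trivial value $(y,b)=(0,1)$. At the other places of $S$ prescribe zero. The resulting cocycle defines a homomorphism $r\colon G_F\to\Gamma$ lifting $r_1$. By Tate's theorem $r$ lifts to $\tilde r\colon G_F\to\widetilde\Gamma$. Put $\rho_\lambda=R_\lambda\circ\tilde r$, and let $\Pi^\lambda$ be its projectivisation. There are three kinds of places.
\smallskip

(1) Let $v\in S\setminus\{\mathfrak q\}$. Then $r_v$ is conjugate to $(r_1)_v$, and $R_1=R_\omega$ on the inverse image of $B$. So $(\rho_\omega)_v\cong(\rho_1)_v$, and both have projectivisation equivalent to $(r_1)_v$.

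(2) Let $v=\mathfrak q$, or let $v\notin S$ be ramified for $r$, in which case $v$ is good. Then $v$ splits completely in $K_1$, so on the decomposition group $g_1$ is scalar and $c=1$. Hence $(\rho_\omega)_v\cong(\rho_1)_v\otimes\eta_v$ with $\eta_v=(-1)^{\Tr(\omega b)}$. At $\mathfrak q$ both representations are scalar, and $\eta_{\mathfrak q}$ is ramified because $\Tr\omega=1$.

(3) At all other places $r$ is unramified, so $\rho_1$ and $\rho_\omega$ are scalar and equal on $I_v$.
\smallskip

By (1) the representations $\Pi^1$ and $\Pi^\omega$ are odd. As they lift $c$, both have image $A_4$. By (1)--(3) they ramify at the same finite places, all of which are good. They are equivalent at these places and at all $v\mid\ell$.

\subsection{End of proof.} At a bad place $\Pi^1$ is unramified, so $\rho_1$ is given on $I_v$ by a character of $U_v$. By Lemma \ref{chev} we may twist $\rho_1$ and $\rho_\omega$ by one and the same character so that $\rho_1$ is unramified at every bad place. Then $\rho_\omega$ is unramified at every bad place other than $\mathfrak q$. On $I_{\mathfrak q}$ it is given by the quadratic character of $U_{\mathfrak q}$.

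Choose a type of $\rho_1$. One exists, since $F_v=\Q_\ell$ for $v\mid\ell$, and there Serre's recipe supplies a weight. Suppose that a lift $\rho_\omega\otimes\phi$ of $\Pi^\omega$ had this type. As $\det\rho_\omega=\det\rho_1$, we would have $\phi_v^2=1$ on $U_v$ for every finite $v$. So $\phi_v(u)=1$ at the good places. At the bad places $\rho_\omega\otimes\phi$ would be unramified. So $\phi_v=1$ at the bad places $v\ne\mathfrak q$, while $\phi_{\mathfrak q}(u)=-1$. Thus $\prod_v\phi_v(u)=-1$, contrary to Lemma \ref{cft}. This proves (b).

The last assertion follows from (a) and (b), because at an unramified place $v\nmid\ell$ the factor $m_v$ does not depend on $\Pi$. \qed

\section{Additional remarks.}
\subsection{} Theorems \ref{t3} and \ref{t4}(b) describe different obstructions. In the first, the completions of $K$ fail to determine the local representations $\Pi_p$. In the second, even the representations $\Pi_v$ fail to determine the types. Formula (\ref{general}) remains exact for odd $\ell$ over every totally real field, provided that (\ref{unit}) holds. Its terms with $u\ne1$ involve the global lift $\rho_0$, and we do not have an expression for them through a defining polynomial like that of Theorem \ref{t2}.

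\subsection{} Theorem \ref{t4} is a statement about Galois representations. If $\ell$ is odd and $\Pi$ is exceptional, its lifts are reductions of totally odd Artin representations, and hence are modular by \cite{ps}. By \cite{gls} the Serre weights used above are then exactly the weights in which they are modular, except possibly when $\ell=5$ and the image is $A_5$.

\end{document}
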